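\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\BB{\mathbb{B}}
\def\HS{\mathrm{HS}}
\def\Fin{\mathrm{Fin}}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\bv}[1]{[\![#1]\!]}

\title[Hahn--Banach and automatic continuity]{The Hahn--Banach theorem and automatic continuity: a model of both}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is consistent with ZF and dependent choice (DC) that all homomorphisms between Polish groups, and all linear maps between Banach spaces, are continuous. The classical proofs use models in which every set of reals has the Baire property or is Lebesgue measurable. The Hahn--Banach theorem is false in all such models.

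We show that the Hahn--Banach theorem need not be given up. If ZF is consistent, then so is ZF + DC together with the full Hahn--Banach theorem and the following two statements: every homomorphism from a completely metrizable group to a separable group is continuous, and every linear map from a completely metrizable vector space to a topological vector space is continuous. No large cardinals are used.

More is true in the model. If countably many translates of a symmetric set $W$ cover a completely metrizable group, then $W^6$ is a neighborhood of the identity.

\smallskip
\noindent\textbf{MSC classification numbers: Primary 03E25, 03E35; Secondary 22A05, 46A22, 54H11}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1970 Solovay \cite{So} used an inaccessible cardinal to build a model of ZF + DC in which all sets of reals are Lebesgue measurable and have the Baire property. Shelah \cite{Sh} later removed the inaccessible for the Baire property. By Pettis's theorem \cite{Pe}, all homomorphisms between Polish groups are continuous in these models. Wright \cite{Wr} and Garnir \cite{Ga} drew the consequences for functional analysis; for example, every linear operator between Banach spaces is bounded.

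These models lack the Hahn--Banach theorem. That theorem yields a set of reals without the Baire property (see \cite[Chapter 29]{Sc}). It also yields a nonmeasurable set, by Foreman and Wehrung \cite{FW}, and even the Banach--Tarski paradox, by Pawlikowski \cite{Pa}. One may therefore ask whether it yields a discontinuous homomorphism as well.

Three earlier results bear on this problem. Pincus and Solovay \cite{PS} showed that the Hahn--Banach theorem and DC do not give a nonprincipal ultrafilter. This rules out one source of discontinuous homomorphisms, namely limits along ultrafilters. Larson and Zapletal \cite{LZ} showed that a nonprincipal ultrafilter on $\omega$ does not give a discontinuous endomorphism of $\RR$, although it does give a discontinuous homomorphism $(\ZZ/2)^\omega\to\ZZ/2$. Rosendal \cite{Ro} proved that universally measurable homomorphisms between Polish groups are continuous. He also proved, in ZF + DC, that if some homomorphism between Polish groups is discontinuous, then the Hamming graph on $2^\omega$ has finite chromatic number. To our knowledge, the problem for the full Hahn--Banach theorem has remained open.

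\subsection{Definitions and notation}

A function $p$ on a real vector space is \emph{sublinear} if $p(x+y)\le p(x)+p(y)$ and $p(tx)=tp(x)$ for $t\ge0$. We write HB for the Hahn--Banach theorem: if $X$ is any real vector space, $p:X\to\RR$ is sublinear, and $f\le p$ is a linear functional on a subspace, then $f$ has a linear extension $F\le p$ to $X$. For an infinite cardinal $\kappa$, DC$_\kappa$ is dependent choice for sequences of length $\kappa$. It implies DC $=$ DC$_\omega$.

A topological group is \emph{completely metrizable} if its topology is given by a complete metric. We assume neither that the metric is invariant nor that the group is separable. A subset $W$ of a group $G$ is \emph{countably syndetic} if $G=\bigcup_{k\in\omega}Wg_k$ for some sequence $(g_k)$. A topological group is \emph{$\aleph_0$-bounded} if all identity neighborhoods are countably syndetic. Separable groups are $\aleph_0$-bounded.

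\begin{Definition}[Rosendal and Solecki \cite{RS}]
A topological group is \emph{$k$-Steinhaus} if $W^k$ is a neighborhood of $1$ for every countably syndetic $W$ with $W=W^{-1}$.
\end{Definition}

We regard $2^\omega$ as the group $(\ZZ/2)^\omega$, with Haar measure $\lambda$. The element $e_n$ has its only $1$ in position $n$, and $\Fin$ is the subgroup generated by the $e_n$. A \emph{coloring} is a function $c:2^\omega\to\omega$.

\begin{Definition}\label{Dtame}
For a coloring $c$ and $j,n\in\omega$, put
\[
A(c,j,n)=\{x\in2^\omega: c(x)=c(x+e_n)\le j\}.
\]
We call $c$ \emph{tame} if for every rational $\varepsilon>0$ there is a $j$ such that, for all sufficiently large $n$, at least $(1-\varepsilon)2^n$ of the strings $s\in2^n$ have an extension in $A(c,j,n)$.
\end{Definition}

We consider two questions.

\smallskip
1. Does ZF + DC + HB prove that there is a discontinuous homomorphism between Polish groups, or an unbounded operator between Banach spaces?

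2. If not, does it at least prove that some Polish group fails to be Steinhaus?

\smallskip
Both answers are negative.

\subsection*{Organization of the paper}
The results are stated in \S\ref{Smain}. The model is described in \S\ref{Sprelim} and analyzed in \S\ref{Smodel}. The continuity theorems are proved in \S\ref{Scont}, which uses no forcing. The passage to relative consistency is explained in \S\ref{Slogic}.

\section{Main results}\label{Smain}

\subsection{The consistency theorem}

\begin{Theorem}\label{Tmain}
If {\rm ZF} is consistent, then so is {\rm ZF + DC + HB} together with the following statements.
\begin{enumerate}[\rm(a)]
\item Every completely metrizable group is $6$-Steinhaus.
\item Every homomorphism from a completely metrizable group to an $\aleph_0$-bounded topological group is continuous.
\item If $G$ is a completely metrizable group and $\ell:G\to[0,\infty)$ satisfies $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$, then $\ell$ is bounded on a neighborhood of $1$.
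\item Every linear map from a completely metrizable topological vector space to an arbitrary topological vector space is continuous.
\end{enumerate}
\end{Theorem}

The proof has two independent halves. The first is set-theoretic.

\begin{Theorem}\label{Tmodel}
Let $V$ be a model of {\rm ZFC} and $\kappa$ an infinite cardinal of $V$. There is a symmetric extension of $V$ by a measure algebra in which {\rm ZF + DC$_\kappa$ + HB} holds and every coloring is tame.
\end{Theorem}

The second is group-theoretic.

\begin{Theorem}\label{Tcont}
{\rm ZF + DC} proves the following. If every coloring is tame, then statements {\rm(a)--(d)} of Theorem \ref{Tmain} hold.
\end{Theorem}

\begin{Note}
The model is a random-real version of Feferman's model \cite{Fe}. The idea of obtaining HB without ultrafilters from random reals and integration is due to Pincus and Solovay \cite{PS}. We prove in full the version that we need.

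Random infinite products, as used in \S\ref{Scont}, go back to Christensen \cite{Ch}. In a noncommutative group they control small elements only up to finitely many conjugations, and this is also the starting point of \cite{Ro}. The main new step here is Lemma \ref{Lword}, which removes the conjugations with a bound independent of their number.
\end{Note}

\subsection{Consequences and limitations}

\begin{Corollary}
If {\rm ZF} is consistent, then {\rm ZF + DC + HB} is consistent with the conjunction of the following.
\begin{enumerate}[\rm i.]
\item Homomorphisms between Polish groups are continuous, and subgroups of countable index in Polish groups are open.
\item The algebraic dual of every Banach space equals its continuous dual, and this dual is norming.
\item Every action of a compact metrizable group by isometries on a metric space has bounded orbits.
\item For $K=\RR$, $K=\QQ$ or $K$ a finite field, the nonzero vector space $K^\omega/\bigoplus_\omega K$ has no nonzero linear form.
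\end{enumerate}
\end{Corollary}

\begin{proof}
Item i follows from (b), and from (a) applied to the subgroup. Item ii follows from (d) and HB. For iii, apply (c) to $\ell(g)=d(o,go)$, where $o$ is any point, and cover the group by finitely many translates of the resulting neighborhood. For iv, give $K$ its usual topology if $K=\RR$ and the discrete topology otherwise. By (b), a linear form on the Polish group $K^\omega$ is continuous. So it is zero if it vanishes on the dense subspace $\bigoplus_\omega K$.
\end{proof}

\begin{Note}
In Theorem \ref{Tmain}, HB cannot be strengthened to the Boolean prime ideal theorem, because the limit along a nonprincipal ultrafilter is a discontinuous homomorphism $2^\omega\to\ZZ/2$. Some restriction on the target in (b) is also needed, as the identity map from $\RR$ to discrete $\RR$ shows. By \cite{Pa}, the Banach--Tarski paradox holds in the model.
\end{Note}

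\section{Random reals and symmetric extensions: preliminaries}\label{Sprelim}

In this section we work in a model $V$ of ZFC. For Boolean-valued names and symmetric extensions see \cite[Chapter 5]{Je}.

\subsection{Three facts from measure theory}

\begin{Lemma}\label{Lmeas}
Let $c$ be a $\lambda$-measurable coloring and $\varepsilon>0$. There is a $j$ such that, for all large $n$, at least $(1-\varepsilon)2^n$ strings $s\in2^n$ satisfy
\[
\lambda\{x\in A(c,j,n): x\text{ extends }s\}>0 .
\]
\end{Lemma}

\begin{proof}
If $B$ is clopen, then $B+e_n=B$ for large $n$. By approximation, $\lambda(B\triangle(B+e_n))\to0$ for every measurable $B$. Applying this to the first $j+1$ color classes gives $\lambda(A(c,j,n))\to\lambda\{c\le j\}$. Choose $j$ with $\lambda\{c\le j\}>1-\varepsilon$. A set of measure greater than $1-\varepsilon$ meets at least $(1-\varepsilon)2^n$ cylinders of length $n$ in positive measure.
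\end{proof}

Let $L^0$ be the vector lattice of real measurable functions on a probability space, modulo null sets. It is Dedekind complete. We use Kantorovich's form of the Hahn--Banach theorem; see \cite[Chapter 1]{AB}.

\begin{Proposition}\label{PKant}
If $E$ is a real vector space and $P:E\to L^0$ is sublinear, then there is a linear $F_0:E\to L^0$ with $F_0\le P$.
\end{Proposition}

A family $(u_i)_{i\in I}$ in $L^0$ is \emph{order bounded} if some $w\in L^0$ satisfies $|u_i|\le w$ for all $i$.

\begin{Lemma}\label{Llim}
Let $\mathcal U$ be an ultrafilter on $I$. There is a linear, order-preserving map $\Lim$ from the order bounded families to $L^0$ with the following properties.
\begin{enumerate}[\rm i.]
\item The constant family $u$ has limit $u$.
\item Families that agree on a set in $\mathcal U$ have the same limit.
\item $\Lim(u_i\circ T)=(\Lim u_i)\circ T$ for every measure-preserving automorphism $T$.
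\end{enumerate}
\end{Lemma}

\begin{proof}
Call a measurable set $b$ \emph{admissible} for $(u_i)$ if $\sup_i\|1_bu_i\|_\infty<\infty$. The sets $\{w\le k\}$ are admissible and exhaust the space. On the subsets of an admissible set, $b\mapsto\lim_{\mathcal U}\int_bu_i$ is finitely additive and bounded by a multiple of the measure. Hence it is countably additive and has a Radon--Nikodym density. These densities agree on overlaps. So there is a unique $u\in L^0$ with
\[
\int_bu=\lim_{\mathcal U}\int_bu_i\qquad\text{for all admissible }b .
\]
Put $\Lim u_i=u$. Finitely many families have a common exhausting sequence of admissible sets. Integrating over subsets of these gives linearity, monotonicity, i and ii. Item iii is a change of variables.
\end{proof}

\subsection{The model}

Let $\theta=\kappa^+$. Give $\Omega=2^{\theta\times\omega}$ the product $\sigma$-algebra and the fair product measure, and let $\BB$ be its measure algebra. From now on $L^0=L^0(\Omega)$. The algebra $\BB$ is ccc, and each of its elements depends on countably many coordinates. For $\alpha<\theta$, let $\BB_\alpha$ consist of the elements that depend only on coordinates in $\alpha\times\omega$. Thus $\BB=\bigcup_{\alpha<\theta}\BB_\alpha$.

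Let $\Gamma$ be the group of finitely supported elements of $\Omega$. It is abelian and locally finite. It acts by translation on $\Omega$, and hence on $\BB$, on $L^0$ and on $\BB$-names. Put
\[
\Gamma_\alpha=\{\gamma\in\Gamma:\gamma\text{ vanishes on }\alpha\times\omega\}.
\]
By Fubini's theorem and Kolmogorov's zero--one law,
\begin{equation}\label{eq:fix}
\BB_\alpha=\{b\in\BB:\gamma b=b\text{ for all }\gamma\in\Gamma_\alpha\}.
\end{equation}

A name is \emph{symmetric} if some $\Gamma_\alpha$ fixes it. Let $\HS$ be the class of hereditarily symmetric names. For a $V$-generic filter $\mathcal G\subseteq\BB$, let $N$ be the class of their values. Then $V\subseteq N\subseteq V[\mathcal G]$ and $N$ satisfies ZF. We write $\bv{\varphi}$ for the Boolean value of ``$\varphi$ holds in $N$''. The symmetry lemma states that
\[
\gamma\bv{\varphi(\dot x_1,\dots,\dot x_n)}=\bv{\varphi(\gamma\dot x_1,\dots,\gamma\dot x_n)}.
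\]

Each $u\in L^0$ has a canonical name $\dot u$ for a real number: the lower Dedekind cut that contains $q\in\QQ$ with Boolean value $\{u>q\}$. This name lies in $\HS$, and $\gamma\dot u$ is the canonical name of $\gamma u$. Every real of $V[\mathcal G]$ has such a name. Sums, products and order correspond to those of $L^0$.

\begin{Lemma}\label{Lmix}
\leavevmode
\begin{enumerate}[\rm i.]
\item A mixture of names in $\HS$ along an antichain is in $\HS$. Consequently, if $\bv{\exists x\,\varphi(x)}=1$, then $\bv{\varphi(\dot x)}=1$ for some $\dot x\in\HS$.
\item Every function $f:\kappa\to N$ in $V[\mathcal G]$ belongs to $N$. Consequently, $N$ satisfies {\rm DC}$_\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The argument is standard; compare \cite{Ka}.

i. The antichain $(b_k)$ is countable, so a single $\Gamma_\alpha$ fixes all the $b_k$ and all the names $\dot x_k$ being mixed. It therefore fixes the mixture, which is the function $\dot y\mapsto\bigvee_k(b_k\wedge\dot x_k(\dot y))$ on $\bigcup_k\operatorname{dom}\dot x_k$, with undefined values read as $0$. For the second assertion, mix witnesses along a maximal antichain.

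ii. Let $\dot f$ name $f$. Choose a set $D\subseteq\HS$ in $V$ that contains names for all values of $f$. For each $\xi<\kappa$, take an antichain that is maximal among conditions forcing $\dot f(\xi)$ to equal a particular member of $D$. Let $\dot x_\xi\in\HS$ be the corresponding mixture; its value is $f(\xi)$. Since $\theta$ is regular and larger than $\kappa$, a single $\Gamma_\alpha$ fixes all the $\dot x_\xi$. The canonical name for their sequence is then in $\HS$, so $f\in N$.

Finally, an instance of DC$_\kappa$ in $N$ can be solved in the ZFC model $V[\mathcal G]$, because all initial segments of the construction lie in $N$. The solution also lies in $N$.
\end{proof}

\section{Proof of Theorem \ref{Tmodel}}\label{Smodel}

By Lemma \ref{Lmix}, it remains to verify HB and tameness in $N$.

\subsection{The Hahn--Banach theorem}

It suffices to show that every sublinear $p$ dominates some linear functional. Indeed, let $f\le p$ be linear on a subspace $Y$, and put
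\[
q(x)=\inf_{y\in Y}\bigl(p(x+y)-f(y)\bigr).
\]
Then $-p(-x)\le q(x)\le p(x)$, the function $q$ is sublinear, and $q\le f$ on $Y$. Any linear $F\le q$ therefore extends $f$ and satisfies $F\le p$. This reduction uses no choice.

Let $X\in N$ be a real vector space and let $p\in N$ be sublinear on $X$. Choose names in $\HS$ for $X$, its operations and $p$. By mixing with the zero space, we may assume that they name a vector space and a sublinear functional with Boolean value $1$. Fix $\alpha$ such that $\Gamma_\alpha$ fixes these names.

Work in $V$. Let $E$ consist of the names $\dot x\in\HS$ with $\bv{\dot x\in\dot X}=1$, where two names are identified if they are equal with value $1$. The class of $\dot x$ is determined by the function $\dot y\mapsto\bv{\dot x=\dot y}$ on $\operatorname{dom}\dot X$, so we may treat $E$ as a set. By Lemma \ref{Lmix}.i, the operations of $\dot X$ make $E$ a module over $L^0$, and $\dot p$ induces a sublinear map $P:E\to L^0$. Put $w(x)=\max(P(x),P(-x))\ge0$. Since $\dot p$ is positively homogeneous for all real scalars of $N$,
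\begin{equation}\label{eq:hom}
P(ax)\le|a|\,w(x)\qquad(a\in L^0,\ x\in E).
\end{equation}
By the symmetry lemma, $\Gamma_\alpha$ acts $\RR$-linearly on $E$, and $P(\gamma x)=\gamma P(x)$.

\begin{Lemma}\label{Lequi}
There is an $L^0$-linear $F:E\to L^0$ such that $F\le P$ and $F(\gamma x)=\gamma F(x)$ for all $\gamma\in\Gamma_\alpha$.
\end{Lemma}

\begin{proof}
Take an $\RR$-linear $F_0\le P$ from Proposition \ref{PKant}. For each finite subgroup $\Delta\le\Gamma_\alpha$, put
\[
F_\Delta(x)=\frac1{|\Delta|}\sum_{\gamma\in\Delta}\gamma F_0(\gamma^{-1}x).
\]
This map is $\RR$-linear and commutes with $\Delta$. It satisfies $-P(-x)\le F_\Delta(x)\le P(x)$.

As $\Gamma_\alpha$ is locally finite, there is an ultrafilter $\mathcal U$ on the set of its finite subgroups that contains $\{\Delta:\gamma\in\Delta\}$ for each $\gamma\in\Gamma_\alpha$. Define $F(x)=\Lim F_\Delta(x)$. By Lemma \ref{Llim}, $F$ is $\RR$-linear, $F\le P$, and $F$ commutes with $\Gamma_\alpha$.

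From $F\le P$ and \eqref{eq:hom} we get $|F(ax)|\le|a|\,w(x)$ for all $a\in L^0$. Hence, for each rational $t$,
\[
|F(ax)-aF(x)|=|F((a-t)x)-(a-t)F(x)|\le2|a-t|\,w(x).
\]
The infimum of the right side over $t\in\QQ$ is $0$ almost everywhere. So $F$ is $L^0$-linear.
\end{proof}

Choose a $\Gamma_\alpha$-invariant set $D\subseteq\HS$ of names representing exactly the elements of $E$. Let $\dot F$ be the name that contains, with value $1$, the canonical ordered pair of $\dot x$ and the canonical name of $F(\dot x)$, for each $\dot x\in D$. By Lemma \ref{Lequi}, $\Gamma_\alpha$ fixes $\dot F$. Thus $\dot F\in\HS$.

If $b=\bv{\dot x=\dot y}$, then $1_b\dot x=1_b\dot y$ in $E$, and so $1_bF(\dot x)=1_bF(\dot y)$. Hence the value of $\dot F$ is a function. Its domain is $X$, since every element of $X$ has a name in $D$: mix any symmetric name for it with a name for zero. The function is linear over the reals of $N$ because $F$ is $L^0$-linear. It is dominated by $p$ because $F\le P$. This proves HB in $N$.

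\subsection{Every coloring is tame}

Let $c\in N$ be a coloring. Choose a name $\dot c\in\HS$ for it that names a coloring with value $1$, and choose $\alpha$ such that $\Gamma_\alpha$ fixes $\dot c$. Let $\dot r$ be the canonical name for row $\alpha$ of the generic point of $\Omega$.

Both $\dot c$ and $\dot r$ are fixed by $\Gamma_{\alpha+1}$. By \eqref{eq:fix}, the values $\bv{\dot c(\dot r)=j}$ all lie in $\BB_{\alpha+1}$. So there are a countable $S\subseteq\alpha\times\omega$ and a Borel function $f:2^S\times2^\omega\to\omega$ in $V$ with
\[
\bv{\dot c(\dot r)=j}=\{(z,r):f(z,r)=j\}\qquad(j\in\omega).
\]
Here $z$ denotes the coordinates in $S$ and $r$ denotes row $\alpha$.

For $g\in\Fin$, translation of row $\alpha$ by $g$ is an element of $\Gamma_\alpha$. It fixes $\dot c$ and sends $\dot r$ to a name for $\dot r+g$. By the symmetry lemma,
\begin{equation}\label{eq:orbit}
\bv{\dot c(\dot r+g)=j}=\{(z,r):f(z,r+g)=j\}\qquad(g\in\Fin,\ j\in\omega).
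\end{equation}

Write $f_z=f(z,\cdot)$. Let $T$ be the set of pairs $(z,r)$ such that $f_z$ satisfies Definition \ref{Dtame} with the extensions taken from the countable set $r+\Fin$. All quantifiers in this condition range over countable sets, so $T$ is Borel.

Fix $z$. By the zero--one law, if $B\subseteq2^\omega$ has positive measure, then $r+\Fin$ meets $B$ for almost every $r$. So for almost every $r$, the set $r+\Fin$ meets all those of the countably many sets
\[
\{x\in A(f_z,j,n):x\text{ extends }s\}\qquad(j,n\in\omega,\ s\in2^n)
\]
that have positive measure. By Lemma \ref{Lmeas}, $(z,r)\in T$ for all such $r$. By Fubini's theorem, $T$ is conull.

The generic pair $(z,r)$ therefore belongs to $T$, as interpreted in $V[\mathcal G]$. By \eqref{eq:orbit}, $c$ agrees with $f_z$ on $r+\Fin$. This set is contained in $N$ and is closed under adding $e_n$. Hence $c$ is tame in $N$, and Theorem \ref{Tmodel} is proved.\qed

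\section{Proof of Theorem \ref{Tcont}}\label{Scont}

We work in ZF + DC and assume that every coloring is tame. Let $G$ be a topological group with a compatible complete metric $d$.

\subsection{Infinite products}

Given $h_0,\dots,h_{n-1}\in G$ and $s\in2^n$, write
\[
p_s=h_0^{s(0)}h_1^{s(1)}\cdots h_{n-1}^{s(n-1)} .
\]

\begin{Lemma}\label{Lcube}
Suppose that to each finite sequence $(h_0,\dots,h_{n-1})$ in $G$, including the empty one, there is assigned a set $B(h_0,\dots,h_{n-1})\subseteq G$ with $1$ in its closure. Then there are elements $h_n\in B(h_0,\dots,h_{n-1})$, $n\in\omega$, and a continuous map $\pi:2^\omega\to G$ such that
\begin{equation}\label{eq:edge}
\pi(x+e_n)\,\pi(x)^{-1}=p_s\,h_n^{\pm1}\,p_s^{-1}
\end{equation}
whenever $s\in2^n$ and $x$ extends $s$.
\end{Lemma}

\begin{proof}
By DC, choose $h_n\in B(h_0,\dots,h_{n-1})$ so close to $1$ that $d(p_sh_n,p_s)<2^{-n}$ for all $s\in2^n$. Then $\pi(x)=\lim_kp_{x\restriction k}$ exists, uniformly in $x$. For $k>n$, the products $p_{(x+e_n)\restriction k}$ and $p_{x\restriction k}$ have the same factors after position $n$. So they satisfy \eqref{eq:edge}, with a sign that depends only on $x(n)$. Let $k\to\infty$.
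\end{proof}

\subsection{The Steinhaus property}

Fix a symmetric set $W$ with $G=\bigcup_kWg_k$. Say that $p\in G$ \emph{accepts} $h\in G$ if $php^{-1}\in W^2$, and that $p$ \emph{rejects} $h$ otherwise.

\begin{Lemma}\label{Llist}
There are a finite list $p_1,\dots,p_m\in G$, possibly with repetitions, and a neighborhood $U$ of $1$, such that each $h\in U$ is rejected by $p_i$ for at most $m/4$ indices $i$.
\end{Lemma}

\begin{proof}
Suppose not. Let $B(h_0,\dots,h_{n-1})$ be the set of $h$ that are rejected by $p_s$ for more than a quarter of the strings $s\in2^n$. Our supposition, applied to the list $(p_s)_{s\in2^n}$, says that $1$ is in the closure of this set. Take $(h_n)$ and $\pi$ from Lemma \ref{Lcube}, and define
\begin{equation}\label{eq:color}
c(x)=\min\{k:\pi(x)\in Wg_k\}.
\end{equation}
If $c(x)=c(x+e_n)$, then $\pi(x+e_n)\pi(x)^{-1}\in W^2$. By \eqref{eq:edge} and the symmetry of $W^2$, the element $p_{x\restriction n}$ then accepts $h_n$. Since $c$ is tame, for large $n$ the element $p_s$ accepts $h_n$ for at least three quarters of the strings $s\in2^n$. This contradicts $h_n\in B(h_0,\dots,h_{n-1})$.
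\end{proof}

The indices that reject $h$ may vary with $h$, so Lemma \ref{Llist} does not by itself say anything about a fixed conjugate of $W$. To get past this, we combine bad elements for all the conjugates into one long random word.

\begin{Lemma}\label{Lword}
$W^6$ is a neighborhood of $1$.
\end{Lemma}

\begin{proof}
Take $p_1,\dots,p_m$ and $U$ from Lemma \ref{Llist}. Put $L=25m$, and choose a neighborhood $U_0$ of $1$ with $U_0^L\subseteq U$.

Suppose that $W^6$ is not a neighborhood of $1$. Then neither is $p_i^{-1}W^6p_i$. So for each $i\le m$ there is $u_i\in U_0$ with
\begin{equation}\label{eq:bad}
p_iu_ip_i^{-1}\notin W^6 .
\end{equation}
Let $I_1,\dots,I_L$ be independent and uniformly distributed on $\{1,\dots,m\}$. For $1\le l\le L$ put
\[
h=u_{I_1}\cdots u_{I_L},\qquad a_l=u_{I_1}\cdots u_{I_{l-1}},\qquad b_l=u_{I_{l+1}}\cdots u_{I_L}.
\]
All these elements lie in $U$, and $u_{I_l}=a_l^{-1}hb_l^{-1}$. By \eqref{eq:bad}, $p_{I_l}$ cannot accept all three of $a_l$, $h$ and $b_l$.

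The index $I_l$ is independent of $a_l$ and of $b_l$. So $p_{I_l}$ rejects $a_l$ with probability at most $1/4$, and it rejects $b_l$ with probability at most $1/4$. It follows that $p_{I_l}$ rejects $h$ with probability at least $1/2$. Thus the random variable
\[
R=\frac1L\,\#\{l\le L:p_{I_l}\text{ rejects }h\}
\]
satisfies $\mathbb ER\ge1/2$.

On the other hand, let $L_i=\#\{l:I_l=i\}$. For every outcome we have $h\in U$, so at most $m/4$ indices $i$ have $p_i$ rejecting $h$. Hence
\[
R=\sum_{i:\ p_i\text{ rejects }h}\frac{L_i}L\le\frac14+\sum_{i=1}^m\Bigl|\frac{L_i}L-\frac1m\Bigr| .
\]
Each $L_i/L$ has mean $1/m$ and variance at most $1/(mL)$. Therefore
\[
\mathbb ER\le\frac14+\frac m{\sqrt{mL}}=\frac14+\frac15<\frac12 ,
\]
a contradiction.
\end{proof}

This proves (a).

\subsection{Homomorphisms}

We deduce (b) from (a) as in \cite{RS}. Let $\varphi:G\to H$ be a homomorphism into an $\aleph_0$-bounded group, and let $O$ be an identity neighborhood in $H$. Choose a symmetric identity neighborhood $O_1$ with $O_1^{12}\subseteq O$, and write $H=\bigcup_kO_1y_k$.

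For each $k$ such that $O_1y_k$ meets $\varphi(G)$, choose $g_k$ with $\varphi(g_k)\in O_1y_k$. If $\varphi(g)\in O_1y_k$, then $\varphi(gg_k^{-1})\in O_1^2$. So the symmetric set $W=\varphi^{-1}(O_1^2)$ is countably syndetic. By (a), $\varphi^{-1}(O)\supseteq W^6$ is a neighborhood of $1$. Thus $\varphi$ is continuous.

\begin{Note}
Tameness was used above only for the coloring \eqref{eq:color}. If $G$ is Polish and $W$ is universally measurable, that coloring is measurable, and so it is tame by Lemma \ref{Lmeas}. The same argument thus gives, in ZFC, a different proof of Rosendal's theorem on universally measurable homomorphisms \cite{Ro}.
\end{Note}

\subsection{Length functions}

Let $\ell$ be as in (c), and suppose that it is unbounded on every neighborhood of $1$. Apply Lemma \ref{Lcube} with
\[
B(h_0,\dots,h_{n-1})=\Bigl\{h:\ell(h)>n+2\max_{s\in2^n}\ell(p_s)\Bigr\},
\]
and put $c(x)=\lceil\ell(\pi(x))\rceil$. By tameness there is a $j$ with $A(c,j,n)\neq\emptyset$ for all large $n$. For such $n$, \eqref{eq:edge} gives an $s\in2^n$ with $\ell(p_sh_np_s^{-1})\le2j$. Then $\ell(h_n)\le2j+2\ell(p_s)$, which is impossible once $n\ge2j$. This proves (c).

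\subsection{Linear maps}

Let $X$ be a completely metrizable topological vector space over $\RR$ or $\CC$, and let $W\subseteq X$ be balanced and absorbing. We claim that $W+W$ is a neighborhood of $0$.

If it is not, then neither is any of its multiples. Apply Lemma \ref{Lcube} to the additive group of $X$, with
\[
B(h_0,\dots,h_{n-1})=X\setminus(n+1)(W+W),
\]
and put $c(x)=\min\{k\ge1:\pi(x)\in kW\}$. By tameness and \eqref{eq:edge}, there is a $j$ such that $h_n\in j(W+W)$ for all large $n$. Since $W+W$ is balanced, this contradicts the choice of $h_n$ when $n\ge j$. The claim follows.

Now let $T:X\to Y$ be linear, and let $O$ be a neighborhood of $0$ in $Y$. Choose a balanced neighborhood $O_1$ of $0$ with $O_1+O_1\subseteq O$. The set $W=T^{-1}(O_1)$ is balanced and absorbing, so $T^{-1}(O)\supseteq W+W$ is a neighborhood of $0$. This proves (d) and completes the proof of Theorem \ref{Tcont}.\qed

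\section{Logical issues}\label{Slogic}

The axiom of choice is used freely in \S\S\ref{Sprelim}--\ref{Smodel}, but only in $V$ and $V[\mathcal G]$. In particular, the map $F_0$ and the ultrafilter $\mathcal U$ of Lemma \ref{Lequi} belong to the ground model, where they serve to construct a symmetric name. The arguments of \S\ref{Scont} take place inside $N$. They use DC in Lemma \ref{Lcube} and countable choice in the proof of (b). The probability space in Lemma \ref{Lword} is finite.

\begin{proof}[Proof of Theorem \ref{Tmain}]
If ZF is consistent, then so is ZFC. Read in terms of Boolean values, Theorem \ref{Tmodel} with $\kappa=\omega$ shows in ZFC that each axiom of ZF, as well as DC, HB and the statement that every coloring is tame, has value $1$ in $\HS$. So these statements are jointly consistent. By Theorem \ref{Tcont}, they imply (a)--(d).
\end{proof}

Since $\BB$ preserves cardinals, the same proof allows DC to be replaced in Theorem \ref{Tmain} by stronger principles such as DC$_{\aleph_1}$ or DC$_{\aleph_\omega}$.

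\end{document}
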